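\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ass}{Assumption}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rmd{\mathrm{d}}

\title[Capacity gap of finite constellations]
{The exact capacity gap of finite constellations using polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study the mutual information that is lost on the Gaussian channel with
signal-to-noise ratio $s$ when the Gaussian input is replaced by the best
constellation of $m$ points. This loss is known to decay exponentially in $m$,
but the exponent was known only up to constant factors. We expand the output
density in an orthogonal series whose coefficients are polynomial moments of a
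tilted version of the input. Matching upper and lower bounds follow: the
smallest loss is asymptotic to $\frac12\sqrt{\pi(1-q^2)m}\;q^{2m}$, where
$q=(\sqrt{1+2s}-1)/(\sqrt{1+2s}+1)$. The same expansion gives the exact
exponent of the loss in two other cases, namely inputs of bounded amplitude and
equiprobable constellations. Finally, the points of optimal constellations are
shown to follow a semicircle law.

\section{Finite Constellations}

Let $Y=X+Z$, where $Z$ is standard normal and independent of $X$, and fix
$s>0$. An \emph{input} is a law $P$ for $X$ such that $\E X^2\leq s$. The
density of the output $Y$ is the location mixture
\begin{equation}\label{eq:mix}
p(y)=\int(2\pi)^{-1/2}\rme^{-(y-x)^2/2}\,P(\rmd x)\;.
\end{equation}
The mutual information, measured in nats, is largest for the input $N(0,s)$,
whose output density is denoted by $p_*$. The \emph{capacity gap} of $P$ is
\begin{equation}\label{eq:gap}
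\Delta(P)=\tfrac12\log(1+s)-I(X;Y)=D(p\|p_*)+\frac{s-\E X^2}{2(1+s)}\;,
\end{equation}
where $D$ is the Kullback--Leibler divergence. Making the gap small thus
amounts to approximating a Gaussian density by a mixture with a restricted
mixing distribution.

Restrictions on $P$ are imposed by any transmitter. It uses finitely many
signal points, its amplifier has a limited range, and often the points must be
used with equal frequencies. Accordingly, we write $\Delta_m$ for the infimum
of $\Delta(P)$ over inputs with at most $m$ atoms, $\Delta^{\rm peak}_A$ for
the infimum over inputs supported in $[-A,A]$, and $\Delta^{\rm eq}_N$ for the
infimum over inputs of the form $N^{-1}\sum_{j=1}^N\delta_{x_j}$. By
continuity, the last quantity is the same whether or not the $x_j$ are required
to be distinct.

The cost of a finite constellation has been examined since the work of
Ungerboeck \cite{ung} and of Ozarow and Wyner \cite{ow}. Wu and Verd\'u
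\cite{wv} raised the problem of the exponential rate of $\Delta_m$. They
obtained $\Delta_m=O((s/(1+s))^{2m})$ with the Gauss--Hermite quadrature rule
as input. Ma, Wu and Yang \cite{mwy} determined $\log\Delta_m$ up to constant
factors, by local moment matching and a spectral analysis of moment matrices,
and thereby corrected the lower bound stated in \cite{wv}. Smith \cite{smith}
showed that optimal inputs of bounded amplitude are discrete. Polyanskiy and Wu
\cite{pw} proved that $\Delta^{\rm peak}_A$ lies between $\rme^{-c_1A^2}$ and
$\rme^{-c_2A^2}$, with two different constants. Sun and van Tilborg \cite{svt}
showed that $\Delta^{\rm eq}_N\to0$. To our knowledge, none of the three exact
exponents was known. The recent papers \cite{bd,fan} count mass points under a
peak constraint alone, which is a different problem.

In this paper we determine the three exponents. Set
\begin{equation}\label{eq:par}
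q=\frac{\sqrt{1+2s}-1}{\sqrt{1+2s}+1}\;,\qquad
r=\frac{\sqrt{1+2s}}{1+s}\;,\qquad
\alpha=\frac{\log(1/q)}{r}\;.
\end{equation}
Theorems~\ref{th:card}, \ref{th:peak} and~\ref{th:eq} show that
$$
\Delta_m\sim\tfrac12\sqrt{\pi(1-q^2)m}\;q^{2m}\;,\qquad
\log\Delta^{\rm peak}_A\sim-\frac{\alpha A^2}{2s}\;,\qquad
\Delta^{\rm eq}_N=N^{-\alpha+o(1)}\;.
$$
Thus the problem of Wu and Verd\'u is solved including the polynomial factor
and the constant. For $\log\Delta^{\rm peak}_A$ we also find the second term,
which is of order $A^{2/3}$. All statements are for fixed $s$.

The method has a parallel in the estimation of mixing densities. Rebafka and Roueff
\cite{rr} choose functions of the observation whose conditional expectations
become polynomials in the latent variable after a change of weight and of
variable. They also use that a perturbation of the mixing density orthogonal to
these polynomials hardly changes the mixture. We take similar steps for
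(\ref{eq:mix}), with a weight for which the upper and the lower bound meet.
Several ingredients are borrowed. Gauss--Hermite rules with rescaled
nodes were used for Gaussian kernels in \cite{ks,kog}. Positive rules obtained
by changing the last recurrence coefficients go back to Peherstorfer
\cite{peh}. Testing a rule on the square of its node polynomial is classical,
and corresponds to the rank argument of \cite{mwy}. The constant comes from a
geometric mean argument in the manner of Szeg\H o \cite{sz}, and the equal
weights from the fixed point method of \cite{brv,kane}.

Section~\ref{sec:method} presents the orthogonal series and the three examples.
In Section~\ref{sec:upper} quadrature rules are turned into inputs, which gives
the upper bounds. Section~\ref{sec:lower} contains a general lower bound and
the exact rates. Section~\ref{sec:support} describes the support of optimal
constellations, and Section~\ref{sec:num} lists some numerical values. Three
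lemmas on Hermite polynomials are deferred to the Appendix.

\section{Expansion Method}\label{sec:method}

\subsection{Orthogonal Series}
Let $\gamma=N(0,1)$, let $\|\cdot\|$ be the norm of $L^2(\gamma)$, and let
$(h_k)_{k\geq0}$ be the orthonormal Hermite polynomials for $\gamma$. We write
$\omega(G)=\int G\,\rmd\omega$. The letters $c$ and $C$ denote positive
constants, which may depend on $s$. We use the following standard facts
\cite{sz}. The zeros of $h_k$ lie in $(-2\sqrt k,2\sqrt k)$, we have
$h_k'=\sqrt k\,h_{k-1}$, and
\begin{gather}
\sum_kh_k(u)\frac{z^k}{\sqrt{k!}}=\rme^{uz-z^2/2}\;,\qquad
uh_k(u)=\sqrt{k+1}\,h_{k+1}(u)+\sqrt k\,h_{k-1}(u)\;,\label{eq:rec}\\
\sum_k\theta^kh_k(u)h_k(v)=\frac1{\sqrt{1-\theta^2}}
\exp\Big(\frac{2\theta uv-\theta^2(u^2+v^2)}{2(1-\theta^2)}\Big)\;,
\quad|\theta|<1\;.\label{eq:mehler}
\end{gather}
Taking $u=v$ and $\theta=1-1/n$ in Mehler's formula (\ref{eq:mehler}) gives
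\begin{equation}\label{eq:nik}
\sum_{k\leq n}h_k(u)^2\leq4\sqrt n\;\rme^{u^2/2}\;,\qquad n\geq2\;.
\end{equation}

From (\ref{eq:par}) we get $s=2q/(1-q)^2$ and $r=(1-q^2)/(1+q^2)$. Hence
$r=\tanh\log(1/q)$ and $\alpha>1$. Define
$$
\tau=\sqrt{rs}\;,\qquad w(t)=r^{-1/2}\rme^{-(1-r)t^2/2}\;,\qquad
\kappa=\frac12\Big(r-\frac1{1+s}\Big)\;.
$$
To a finite positive measure $P$ we associate the \emph{tilted measure}
$\omega=TP$ given by
$$
\omega(G)=\int G(x/\tau)\,w(x/\tau)\,P(\rmd x)\;.
$$
Note that $T$ maps $N(0,s)$ to $\gamma$. The functions of the observation that
we use are
$$
g_k(y)=(1+2s)^{1/8}\,h_k(\sqrt r\,y)\,\rme^{-\kappa y^2/2}\;,\qquad k\geq0\;.
$$

\begin{prop}\label{prop:series}
The sequence $(g_k)$ is an orthonormal basis of $L^2(p_*)$, and
\begin{equation}\label{eq:unbiased}
\E g_k(x+Z)=(1-q^2)^{1/4}q^{k/2}\,w(x/\tau)\,h_k(\sqrt2\,x/\tau)\;.
\end{equation}
Consequently, if $p$ is given by (\ref{eq:mix}), $\omega=TP$ and
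$e_k=(\omega-\gamma)(h_k(\sqrt2\,\cdot))$, then
\begin{equation}\label{eq:coef}
\int g_k\,(p-p_*)=(1-q^2)^{1/4}q^{k/2}e_k\;.
\end{equation}
If $P$ has finite support, then
\begin{equation}\label{eq:chi}
\chi^2:=\int\frac{(p-p_*)^2}{p_*}=\sqrt{1-q^2}\;\sum_kq^ke_k^2\;.
\end{equation}
\end{prop}

\begin{proof}
The functions $g_k\sqrt{p_*}=(r/2\pi)^{1/4}h_k(\sqrt r\,y)\rme^{-ry^2/4}$ are
rescaled Hermite functions, which gives the first assertion. A Gaussian
integration shows that
$$
\E\,\rme^{\sqrt r\,z(x+Z)-z^2/2-\kappa(x+Z)^2/2}
=\frac1{\sqrt{1+\kappa}}
\exp\Big(\frac{(x+\sqrt r\,z)^2}{2(1+\kappa)}-\frac{x^2+z^2}2\Big)\;.
$$
One checks that $1+\kappa=r/(1-q)$ and $r-(1-q)=(1-r)/s$. The right-hand side
therefore equals
$$
\sqrt{1-q}\;w(x/\tau)\exp\Big(\frac{\sqrt2\,x}\tau\sqrt q\,z-\frac{qz^2}2\Big)\;.
$$
Compare the coefficients of $z^k$ using (\ref{eq:rec}). Since
$(1+2s)^{1/8}\sqrt{1-q}=(1-q^2)^{1/4}$, this gives (\ref{eq:unbiased}).
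Integration in $x$ gives (\ref{eq:coef}). If $P$ has finite support, $p/p_*$ is
bounded and (\ref{eq:chi}) is Parseval's identity.
\end{proof}

To pass from $\chi^2$ to the divergence $D$, we need to know that series with
small coefficients are small outside a negligible set. By (\ref{eq:mehler}),
for $0<\theta<1$,
\begin{equation}\label{eq:gsum}
\sum_k\theta^kg_k(y)^2=\frac{(1+2s)^{1/4}}{\sqrt{1-\theta^2}}
\exp\Big(\frac{\eta(\theta)\,y^2}{2(1+s)}\Big)\;,\quad
\eta(\theta)=1-\frac{(1+q)(1-\theta)}{(1-q)(1+\theta)}\;.
\end{equation}

\begin{lem}\label{lem:tail}
There exists $c>0$ such that, for every $\varepsilon>0$ and all large $n$, any
series $f=\sum_kf_kg_k$ with $\sum_kq^{-k/2}f_k^2\leq n^2q^{n/2}$ satisfies
$$
\int_{\{|f|>\varepsilon\}}p_*\leq q^n\rme^{-cn}\;.
$$
The constant $c$ and the threshold on $n$ are locally uniform in $s$.
\end{lem}

\begin{proof}
Let $\eta=\eta(\sqrt q)=2\sqrt q/(1+\sqrt q)^2$, so that $0<\eta<1/2$. The
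Cauchy--Schwarz inequality and (\ref{eq:gsum}) give
$f(y)^2\leq Cn^2q^{n/2}\exp(\eta y^2/(2+2s))$. Hence $|f(y)|>\varepsilon$
implies
$$
\frac{y^2}{2(1+s)}\geq\frac{n\log(1/q)}{2\eta}-O(\log n)\;.
$$
Since $2\eta<1$, the Gaussian tail bound yields the result.
\end{proof}

\subsection{Examples}
The three constraints are easily expressed in terms of $\omega=TP$.

\noindent\textit{Example 1. Constellations of $m$ Points.}
The map $T$ preserves the number of atoms. In view of (\ref{eq:chi}), we look
for an $m$-point quadrature rule for $\gamma$ whose errors $e_k$ are small in a
geometrically weighted norm.

\noindent\textit{Example 2. Bounded Amplitude.}
The input is supported in $[-A,A]$ if and only if $\omega$ is supported in
$[-A/\tau,A/\tau]$.

\noindent\textit{Example 3. Equiprobable Constellations.}
Here $\omega=N^{-1}\sum_jw(t_j)\delta_{t_j}$, so that the weights of the rule
are prescribed functions of its nodes.

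\section{Upper Bound of the Capacity Gap}\label{sec:upper}

\subsection{Inputs Built from Quadrature Rules}
We work with rules of the following kind.

\begin{ass}\label{ass:rule}
The measure $\omega$ is positive and symmetric, has finite support contained in
$[-(2+\delta)\sqrt n,(2+\delta)\sqrt n]$, and agrees with $\gamma$ on all
polynomials of degree at most $2n$.
\end{ass}

The measure $T^{-1}\omega$ need not have mass $1$ or second moment $s$. We
therefore put $s'=s(1+n^{-2})$ and mark with a prime the objects defined with
$s'$ in place of $s$. Let $P_\omega$ be the input obtained from
$(T')^{-1}\omega$ by normalizing its mass to $1$ and then rescaling the
variable so that the second moment is $s$.

Define $a_i$, $b_k$ and $d_k$ by
$$
\sqrt{1-z}=\sum_{i\geq0}a_iz^i\;,\qquad b_k=\binom{2k}k4^{-k}\;,\qquad
d_k=\omega(h_k^2)-1\;,
$$
with $d_k=0$ for $k<0$. Recall that $\sum_i|a_i|=2$ and
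$b_k\sim(\pi k)^{-1/2}$.

\begin{theo}\label{th:upper}
There exists $\delta_0>0$, depending only on $s$, such that the following
assertions hold as $n\to\infty$, uniformly over the measures $\omega$ that
satisfy Assumption~\ref{ass:rule} with $\delta=\delta_0$.
\begin{enumerate}
\item[(a)] The atoms of $P_\omega$ are those of $\omega$ multiplied by a factor
  at most $\tau(1+O(n^{-2}))$.
\item[(b)] We have $|d_{n+j}|\leq Cq^{-j/4}$ for all $j\geq1$, and, with
  $E_j=\sum_{i\geq0}a_id_{n+j-i}$,
\begin{equation}\label{eq:upper}
\Delta(P_\omega)\leq\tfrac12\sqrt{\pi(1-q^2)n}\;q^{2n}
\Big(\sum_{j\geq1}q^{2j}E_j^2+o(1)\Big)\;.
\end{equation}
In particular, $\Delta(P_\omega)=O(\sqrt n\,q^{2n})$.
\end{enumerate}
\end{theo}

\begin{proof}
Take $\delta_0$ from Lemma~\ref{lem:transfer} with $R=q^{-1/4}$. Since
$\omega(h_n^2)=\omega(h_{n-1}^2)=1$, that lemma gives the bound on $d_{n+j}$.
As $d_k=0$ for $k\leq n$, it follows that $|E_j|\leq Cq^{-j/4}$. We have
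$e_k=0$ if $k\leq2n$ or if $k$ is odd, and Lemma~\ref{lem:products}(i) gives
$e_{2n+2j}=b_{n+j}^{-1/2}E_j$.

Let $P_0=(T')^{-1}\omega$, let $p_0$ be the corresponding mixture, and set
$\Lambda=p_0/p_*'$. We have $(q'/q)^n\to1$. Moreover
$b_{n+j}^{-1}/\sqrt{\pi n}$ tends to $1$ for each $j$ and is at most
$C\sqrt j$. Hence (\ref{eq:chi}), applied with $s'$, gives
\begin{equation}\label{eq:chi2}
\chi^2=\int(\Lambda-1)^2p_*'
=\sqrt{\pi(1-q^2)n}\;q^{2n}\Big(\sum_{j\geq1}q^{2j}E_j^2+o(1)\Big)\;.
\end{equation}
In the same way $\sum_k(q')^{k/2}e_k^2\leq C\sqrt n\,(q')^n$. By
(\ref{eq:coef}), Lemma~\ref{lem:tail} applies to $\Lambda-1$, with $s'$ and
$2n$ in place of $s$ and $n$. The function $\Lambda\log\Lambda-\Lambda+1$ is at
most $(\Lambda-1)^2/(2-2\varepsilon)$ where $\Lambda\geq1-\varepsilon$, and at
most $1$ elsewhere. Therefore
\begin{equation}\label{eq:kl}
\int(\Lambda\log\Lambda-\Lambda+1)\,p_*'
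\leq\big(\tfrac12+o(1)\big)\chi^2+o(q^{2n})\;.
\end{equation}

It remains to normalize. Let $M_0=P_0(\R)$, let $X_1$ have law $P_0/M_0$, and
let $p_1=p_0/M_0$ and $v=\E X_1^2$. Applying the Cauchy--Schwarz inequality to
$\int(p_0-p_*')$ and to $\int y^2(p_0-p_*')$ gives $M_0=1+O(\chi)$ and
$v=s'+O(\chi)$. As $\chi$ is exponentially small, $v\geq s$ for large $n$. Thus
$P_\omega$ is the law of $\lambda X_1$ with $\lambda=\sqrt{s/v}\leq1$, which
proves (a).

The channel $y\mapsto\lambda y+\sqrt{1-\lambda^2}\,Z'$, with $Z'$ standard
normal, maps $p_1$ to the output law of $P_\omega$, and $N(0,1+v)$ to $p_*$. By
(\ref{eq:gap}) and the data processing inequality,
$$
\Delta(P_\omega)\leq D\big(p_1\|N(0,1+v)\big)\leq D(p_1\|p_*')\;,
$$
where the second inequality holds because $p_1$ has second moment $1+v$.
Finally, the left-hand side of (\ref{eq:kl}) equals
$M_0D(p_1\|p_*')+M_0\log M_0-M_0+1$, which is at least $M_0D(p_1\|p_*')$.
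Together with (\ref{eq:chi2}), this proves (\ref{eq:upper}).
\end{proof}

\subsection{Choice of the Rule}
We now choose $\omega$ in each example. The mean of a function $F$ over the
circle of radius $\varrho$ centered at $0$ is denoted by
$\langle F\rangle_\varrho$.

\noindent\textit{Example 1. Constellations of $m$ Points (continued).}
Let $B$ be a real polynomial of degree $l$, with $B(0)>0$ and no zero in the
closed unit disc. Let $\mu$ be the image under $\vartheta\mapsto2\cos\vartheta$
of the measure
$\frac2\pi\sin^2\vartheta\,|B(\rme^{2\rmi\vartheta})|^{-2}\rmd\vartheta$ on
$(0,\pi)$. For $j\in\Z$, define the polynomial $u_j$ by
$$
u_j(2\cos\vartheta)=
\frac{\operatorname{Im}\big(\rme^{\rmi j\vartheta}B(\rme^{-2\rmi\vartheta})\big)}
{\sin\vartheta}\;.
$$
Then $zu_j(z)=u_{j+1}(z)+u_{j-1}(z)$. Using $2\sin^2=1-\cos(2\,\cdot)$ we find
\begin{equation}\label{eq:Dj}
\mu(u_{-j}^2)=1+D_j\;,\qquad\text{where}\quad
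\sum_{j\geq-l}D_jz^j=-\frac{B(1/z)}{B(z)}\;,\quad0<|z|\leq1\;.
\end{equation}
For $j\geq1$, let $\psi_j$ be the orthonormal polynomial of degree $j-1$ for
$\mu$. As $\mu$ is symmetric, $z\psi_j=\beta_j\psi_{j+1}+\beta_{j-1}\psi_{j-1}$
with $\beta_j>0$ and $\psi_0=0$. By the Bernstein--Szeg\H o theorem
\cite[Theorem~2.6]{sz}, $\psi_j=u_j$ for $j>l$. Hence $\beta_j=1$ for $j>l$.

Let $J_m$ be the symmetric tridiagonal matrix in the basis
$\epsilon_0,\dots,\epsilon_{m-1}$ with zero diagonal and with entry
$\sqrt i\,\beta_{m-i}$ between $\epsilon_{i-1}$ and $\epsilon_i$. Let $\omega$
be its spectral measure at $\epsilon_0$. It is symmetric and has $m$ atoms. The
entries of $J_m/\sqrt m$ are nonnegative and, after reversing the order of the
basis, bounded by those of the Jacobi matrix of $\mu$, which has norm $2$.
Hence $\omega$ is supported in $[-2\sqrt m,2\sqrt m]$. Set
$v_i=h_i(J_m)\epsilon_0$ and $n=m-l-1$. By (\ref{eq:rec}), $v_i=\epsilon_i$ for
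$i\leq n$. Thus $h_0,\dots,h_n$ are orthonormal for $\omega$, and
Assumption~\ref{ass:rule} holds for large $m$.

Identify $\epsilon_{m-j}$ with $\psi_j\in L^2(\mu)$. Then $v_{m-j}=u_j$ for
$j=l+1$ and $j=l+2$. On the span of any fixed number of the $\psi_j$, the
matrix $J_m/\sqrt m$ converges to multiplication by $z$. The recurrence
$\sqrt{i+1}\,v_{i+1}=J_mv_i-\sqrt i\,v_{i-1}$ then shows by induction that
$v_{m+j}\to u_{-j}$ for each fixed $j\geq-l$. Since $\omega(h_i^2)=|v_i|^2$,
Equation~(\ref{eq:Dj}) gives $d_{m+j}\to D_j$. By Theorem~\ref{th:upper},
dominated convergence and Parseval's identity,
\begin{equation}\label{eq:Bbound}
\limsup_{m\to\infty}\frac{\Delta_m}{\frac12\sqrt{\pi(1-q^2)m}\;q^{2m}}
\leq\Big\langle|1-z|\,\Big|\frac{B(1/z)}{B(z)}\Big|^2\Big\rangle_q\;.
\end{equation}

To choose $B$, consider $F(z)=\prod_{j\geq1}(1-q^{2j}z)^{-1/2}$, which is
holomorphic and has no zero for $|z|<q^{-2}$. On the circle $|z|=q$ we have
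$1/z=\bar z/q^2$, and so $|F(1/z)|^2=|F(z)|^2/|1-z|$. The Taylor polynomials of
$F$ converge uniformly on $|z|\leq1/q$, and hence are admissible choices of $B$
when their degree is large. Along them, the right-hand side of
(\ref{eq:Bbound}) tends to $1$. We conclude that
\begin{equation}\label{eq:up1}
\Delta_m\leq\big(\tfrac12+o(1)\big)\sqrt{\pi(1-q^2)m}\;q^{2m}\;.
\end{equation}

\noindent\textit{Example 2. Bounded Amplitude (continued).}
Let $t_m$ be the largest zero of $h_m$, and let $-a_*=-2.338\ldots$ be the
first zero of the Airy function. The classical expansion of $t_m$
\cite[\S18.16(v)]{dlmf} gives $t_m^2=4m-4a_*m^{1/3}+O(1)$. Hence, for any fixed
$K$ and as $L\to\infty$, both the largest $m$ with $t_m\leq L-K/L$ and the
smallest $m$ with $t_m\geq L+K/L$ are of the form
\begin{equation}\label{eq:mL}
M+a_*M^{1/3}+O(1)\;,\qquad M=L^2/4\;.
\end{equation}
Put $L=A/\tau$ and take the largest $m$ with $t_m\leq L-1/L$. The $m$-point
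Gauss--Hermite rule $\omega$ satisfies Assumption~\ref{ass:rule} with $n=m-1$
when $A$ is large. By Theorem~\ref{th:upper}(a), $P_\omega$ is then supported
in $[-A,A]$. Thus
\begin{equation}\label{eq:up2}
\log\Delta^{\rm peak}_A\leq-2\big(M+a_*M^{1/3}\big)\log(1/q)+O(\log A)\;.
\end{equation}

\noindent\textit{Example 3. Equiprobable Constellations (continued).}
Fix $0<\delta<\min(1,\delta_0)$, and let $n$ be the integer part of
$2(1-\delta)\log N/(r(2+\delta)^2)$. For large $N$ we have
$N\geq n^3\exp(r'(2+\delta)^2n/2)$. Lemma~\ref{lem:design}, applied with $r'$,
provides a rule $\omega$ that satisfies Assumption~\ref{ass:rule} and is
proportional to $\sum_{j=1}^Nw'(t_j)\delta_{t_j}$. The input $P_\omega$ is
equiprobable, and $\Delta(P_\omega)=O(\sqrt n\,q^{2n})$. Since $\delta$ is
arbitrarily small,
\begin{equation}\label{eq:up3}
\Delta^{\rm eq}_N\leq N^{-\alpha+o(1)}\;.
\end{equation}

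\section{Lower Bound of the Capacity Gap}\label{sec:lower}
We first bound the gap of an arbitrary input by means of a test polynomial.
The polynomial is then adapted to each of the three constraints.

\subsection{A General Lower Bound}
For a nonzero real polynomial $G=\sum_k\hat G_kh_k(\sqrt2\,\cdot)$ and an input
$P$ with $\omega=TP$, define
$$
\|G\|_q^2=\sum_kq^{-k}\hat G_k^2\;,\qquad
S(G,P)=(1-q^2)^{1/4}\,\frac{|\omega(G)-\gamma(G)|}{\|G\|_q}\;.
$$

\begin{theo}[Lower bound]\label{th:lower}
There exists $c>0$ such that the following holds for every $\varepsilon>0$ and
all large $n$. For any input $P$, any $G$ of degree at most $n$ and any
$\lambda$ with $0\leq\lambda\leq\min(S(G,P),\sqrt n\,q^{n/2})$,
$$
\Delta(P)\geq\big(1-\tfrac12\rme^\varepsilon\big)\lambda^2-q^n\rme^{-cn}\;.
$$
\end{theo}

\begin{proof}
Let $f=\sum_{k\leq n}f_kg_k$ with $f_k=\pm\lambda q^{-k/2}\hat G_k/\|G\|_q$.
Then $\int f^2p_*=\lambda^2$. By (\ref{eq:coef}), the common sign can be chosen
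so that $\int f(p-p_*)=\lambda S(G,P)\geq\lambda^2$.

We have $\sum_kq^{-k}f_k^2\leq q^{-n}\lambda^2\leq n$. Since $\eta(q)=0$,
Equation~(\ref{eq:gsum}) gives $\sup|f|\leq C\sqrt n$. We also have
$\sum_kq^{-k/2}f_k^2\leq nq^{n/2}$, so that Lemma~\ref{lem:tail} applies. By
(\ref{eq:gap}) and the variational formula for the divergence,
$$
\Delta(P)\geq\int fp-\int(\rme^f-1)p_*
=\int f(p-p_*)-\int(\rme^f-1-f)p_*\;.
$$
The function $\rme^f-1-f$ is at most $\rme^\varepsilon f^2/2$ where
$|f|\leq\varepsilon$, and at most $\rme^{C\sqrt n}$ elsewhere. The result
follows, with a smaller constant $c$ than in Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Application to Products of Polynomials}
All our test polynomials are products. The next lemma gives a general bound for
their norm, and the exact behavior of the norm for squares.

\begin{lem}\label{lem:squares}
\begin{enumerate}
\item[(i)] If $G=\Pi_1\Pi_2$, where both factors have degree at most $n$ and
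  $n\geq2$, then
  $$
  \sum_k\hat G_k^2\leq6\sqrt n\,\|\Pi_1\|^2\|\Pi_2\|^2\;,\qquad
  \|G\|_q\leq3n^{1/4}q^{-n}\|\Pi_1\|\,\|\Pi_2\|\;.
  $$
\item[(ii)] Fix $l\geq0$ and let $\Pi_m=\sum_{j=-l}^mc_{m,j}h_{m-j}$ be real
  polynomials with $\sup_m\|\Pi_m\|<\infty$. Suppose that $c_{m,j}\to c_j$ for
  each $j$, and call $\Psi(\zeta)=\sum_jc_j\zeta^j$ the \emph{symbol} of the
  sequence. Then
  $$
  \liminf_m\|\Pi_m\|^2\geq\langle|\Psi|^2\rangle_1\;,\qquad
  \lim_m\sqrt{\pi m}\;q^{2m}\|\Pi_m^2\|_q^2
  =\Big\langle\frac{|\Psi|^4}{|1-\zeta^2|}\Big\rangle_{\sqrt q}\;.
  $$
\end{enumerate}
\end{lem}

\begin{proof}
By a change of variable,
$\sum_k\hat G_k^2=\sqrt2\int G(t)^2\rme^{-t^2/2}\gamma(\rmd t)$. By
(\ref{eq:nik}), $\Pi_1(t)^2\rme^{-t^2/2}\leq4\sqrt n\,\|\Pi_1\|^2$. This
gives~(i).

The first claim in (ii) is Fatou's lemma. For the second, let $G=\Pi_m^2$. In
the notation of Lemma~\ref{lem:products}(ii),
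$$
\hat G_{2m-\nu}=\sum_{i+j+2k=\nu}c_{m,i}\,c_{m,j}\,U_{m-i,m-j,k}\;,
\qquad\nu\geq-2l\;.
$$
For $\nu\leq\frac12\log^2m$, that lemma and the Cauchy--Schwarz inequality give
$(\pi m)^{1/4}|\hat G_{2m-\nu}|\leq C(\nu+2l+1)$. For fixed $\nu$, they also
show that $(\pi m)^{1/4}\hat G_{2m-\nu}$ converges to the coefficient of
$\zeta^\nu$ in $\Psi(\zeta)^2(1-\zeta^2)^{-1/2}$, because
$\sum_kb_k\zeta^{2k}=(1-\zeta^2)^{-1/2}$. By (i), the remaining values of $\nu$
contribute $O(m\,q^{(\log m)^2/2})=o(1)$ to the sum
$\sqrt{\pi m}\sum_\nu q^\nu\hat G_{2m-\nu}^2$. Dominated convergence and
Parseval's identity complete the proof.
\end{proof}

\subsection{Exact Rate for Constellations of $m$ Points}

\begin{theo}\label{th:card}
For every $s>0$, as $m\to\infty$,
$$
\Delta_m=\big(1+o(1)\big)\,\tfrac12\sqrt{\pi(1-q^2)m}\;q^{2m}\;.
$$
\end{theo}

\begin{remark}
The choice $B=1$ in Example~1 gives the Gauss--Hermite rule for $\omega$. The
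points of the input are then essentially the Gauss--Hermite nodes for the
variance $rs$ instead of $s$, and the weights are tilted by $1/w$. By
(\ref{eq:Bbound}), this explicit input is asymptotically optimal up to the
factor $\langle|1-z|\rangle_q<4/\pi$.
\end{remark}

\begin{proof}
In view of (\ref{eq:up1}), only the lower bound remains. Let $P_m$ be any
inputs with at most $m$ atoms. Let $\Pi_m$ be a real polynomial with
$\|\Pi_m\|=1$ whose zeros are simple and are exactly the atoms of $TP_m$. Any
subsequence has a further subsequence along which $(\Pi_m)$ has a symbol
$\Psi$, and it suffices to argue along the latter. The function $\Psi$ has real
coefficients and belongs to the Hardy space $H^2$ of the unit disc.

Suppose first that $\Psi=0$. The polynomial $G=\Pi_m^2$ satisfies
$(TP_m)(G)=0$ and $\gamma(G)=1$. Lemma~\ref{lem:squares}(ii) shows that
$S(G,P_m)/(m^{1/4}q^m)\to\infty$. Theorem~\ref{th:lower}, with $\lambda$ equal
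to an arbitrary constant times $m^{1/4}q^m$, gives
\begin{equation}\label{eq:psi0}
\Delta(P_m)/(\sqrt m\,q^{2m})\to\infty\;.
\end{equation}

Suppose now that $\Psi\neq0$. Let $K$ be a fixed nonzero real polynomial, and
set $G(t)=\Pi_m(t)^2K(t/\sqrt m)^2$. Again $(TP_m)(G)=0$. By the recurrence in
(\ref{eq:rec}), the polynomials $\Pi_m(t)K(t/\sqrt m)$ have bounded norms, and
their symbol is $\Psi\tilde K$ with $\tilde K(\zeta)=K(\zeta+1/\zeta)$. Hence
Lemma~\ref{lem:squares}(ii) gives
\begin{equation}\label{eq:ratio}
\liminf_m\frac{S(G,P_m)^2}{\sqrt{\pi(1-q^2)m}\;q^{2m}}
\geq\frac{\langle|\Psi\tilde K|^2\rangle_1^{\,2}}
{\big\langle|\Psi\tilde K|^4/|1-\zeta^2|\big\rangle_{\sqrt q}}\;.
\end{equation}
We show that the right-hand side can be made larger than any number less
than~$1$.

Let $\varepsilon>0$. The function
$u=\frac14\log|1-\zeta^2|-\log(|\Psi|+\varepsilon)$ is continuous on the circle
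$\zeta=\sqrt q\,\rme^{\rmi\vartheta}$ and even in $\vartheta$. Choose a cosine
polynomial $\sum_{k\geq0}\xi_k\cos k\vartheta$ that is uniformly within
$\varepsilon$ of $u$. The formula
$$
V(\zeta+1/\zeta)=\xi_0+\sum_{k\geq1}\xi_k\,
\frac{\zeta^k+\zeta^{-k}}{q^{k/2}+q^{-k/2}}
$$
defines a real polynomial $V$. The real part of $V(\zeta+1/\zeta)$ equals the
cosine polynomial on $|\zeta|=\sqrt q$, and its mean on $|\zeta|=1$ is $\xi_0$.
Let $K$ be a Taylor polynomial of $\rme^V$ of degree so large that
$\log|\tilde K|$ is within $\varepsilon$ of this real part on both circles.

On $|\zeta|=\sqrt q$ we have $\log|\tilde K|\leq u+2\varepsilon$, so the
denominator in (\ref{eq:ratio}) is at most $\rme^{8\varepsilon}$. Since
$\langle\log|1-\zeta^2|\rangle_{\sqrt q}=0$, we also have
$$
\langle\log|\tilde K|\rangle_1\geq\xi_0-\varepsilon
\geq-\langle\log(|\Psi|+\varepsilon)\rangle_{\sqrt q}-2\varepsilon\;.
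$$
As $\Psi\in H^2$, we have
$\langle\log|\Psi|\rangle_1\geq\langle\log|\Psi|\rangle_{\sqrt q}>-\infty$.
Jensen's inequality then yields
$$
\langle|\Psi\tilde K|^2\rangle_1\geq
\exp\Big(-4\varepsilon-2\big\langle\log(1+\varepsilon/|\Psi|)\big\rangle_{\sqrt q}\Big)\;.
$$
The last expression tends to $1$ as $\varepsilon\to0$, by dominated
convergence. This proves the claim about (\ref{eq:ratio}).

Thus, for any $\varepsilon'\in(0,1)$, Theorem~\ref{th:lower} applies for large
$m$ with a suitable $K$, with $n=2m+2\deg K$ and with
$\lambda^2=(1-\varepsilon')\sqrt{\pi(1-q^2)m}\;q^{2m}$. This gives the lower
bound.
\end{proof}

\subsection{Exact Exponent for Bounded Amplitude}

\begin{theo}\label{th:peak}
Let $s>0$ and $M=A^2/(4rs)$. As $A\to\infty$,
$$
\log\Delta^{\rm peak}_A=-2\big(M+a_*M^{1/3}\big)\log(1/q)+O(\log A)\;.
$$
\end{theo}

\begin{proof}
The upper bound is (\ref{eq:up2}). Let $P$ be an input supported in $[-A,A]$.
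Put $L=A/\tau$, and let $m$ be the smallest integer with $t_m\geq L+1/L$. Set
$\Pi(t)=h_m(t)/(t-t_m)$ and $G(t)=(t-L)\Pi(t)^2$. Then $G\leq0$ on the support
of $\omega=TP$. Since $h_m$ is orthogonal to $\Pi$ and $L<2\sqrt m$,
$$
\gamma(G)=(t_m-L)\|\Pi\|^2\geq\frac{\|\Pi\|^2}{2\sqrt m}\;.
$$
By (\ref{eq:rec}), $\|(t-L)\Pi\|\leq4\sqrt m\,\|\Pi\|$.
Lemma~\ref{lem:squares}(i) therefore gives $S(G,P)\geq c\,m^{-5/4}q^m$, and
Theorem~\ref{th:lower} with $n=2m$ gives $\Delta(P)\geq c\,m^{-5/2}q^{2m}$. The
integer $m$ is of the form (\ref{eq:mL}), which completes the proof.
\end{proof}

\subsection{Exact Exponent for Equiprobable Constellations}

\begin{theo}\label{th:eq}
For every $s>0$, as $N\to\infty$, we have
$\Delta^{\rm eq}_N=N^{-\alpha+o(1)}$.
\end{theo}

\begin{proof}
The upper bound is (\ref{eq:up3}). Fix $\varepsilon>0$ and let
$n=\lceil(1+\varepsilon)\log N/(2r)\rceil$, so that
$q^{2n}=N^{-\alpha(1+\varepsilon)+o(1)}$. Let $P$ be an equiprobable input with
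$N$ points. Denote by $x_0$ the largest modulus of these points, and put
$t=x_0/\tau$. We distinguish three cases.

If $t\leq(2+\varepsilon)\sqrt n$, then Theorem~\ref{th:peak} gives
$\Delta(P)\geq N^{-\alpha(1+\varepsilon)(1+\varepsilon/2)^2+o(1)}$.

Suppose that $(2+\varepsilon)\sqrt n<t\leq2\sqrt{n/(1-r^2)}$, and write
$t=\sqrt{4n+2}\,\cosh\vartheta$. Then $\vartheta$ is bounded away from $0$, and
$\tanh\vartheta\leq r$. The Plancherel--Rotach formula
\cite[Theorem~8.22.9(b)]{sz} implies that, uniformly for $\vartheta$ in compact
subsets of $(0,\infty)$,
$$
\rme^{-t^2/2}h_n(t)^2=\exp\big(n(2\vartheta-\sinh2\vartheta)+O(\log n)\big)\;.
$$
Hence $w(t)h_n(t)^2=\exp(n\Phi(\vartheta)+O(\log n))$, where
$\Phi(\vartheta)=2r\cosh^2\vartheta+2\vartheta-\sinh2\vartheta$. The derivative
$\Phi'(\vartheta)=4\sinh\vartheta\,(r\cosh\vartheta-\sinh\vartheta)$ is
nonnegative as long as $\tanh\vartheta\leq r$. Thus
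$\Phi(\vartheta)\geq\Phi(0)=2r$, and
$$
(TP)(h_n^2)\geq N^{-1}w(t)h_n(t)^2\geq N^{\varepsilon-o(1)}\geq2
$$
for large $N$, whereas $\gamma(h_n^2)=1$. Lemma~\ref{lem:squares}(i) gives
$S(h_n^2,P)\geq c\,n^{-1/4}q^n$. By Theorem~\ref{th:lower},
$\Delta(P)\geq N^{-\alpha(1+\varepsilon)+o(1)}$.

Finally, suppose that $t>2\sqrt{n/(1-r^2)}$. Since $1-r^2=s^2/(1+s)^2$, we have
$x_0^2/(2+2s)>(1+1/s)\log N$. The set $\{|y|\geq x_0\}$ then has probability at
least $1/(2N)$ under $p$, and at most $N^{-1-1/s}$ under $p_*$. The variational
formula, applied to the indicator of this set, gives
$$
\Delta(P)\geq\frac1{2N}-(\rme-1)N^{-1-1/s}\geq N^{-\alpha}
$$
for large $N$, because $\alpha>1$.

The three bounds are uniform in $P$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Support of Optimal Constellations}\label{sec:support}
The proof of Theorem~\ref{th:card} also locates the points of any constellation
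whose gap is of the optimal order.

\begin{prop}
Let $P_m$ be inputs with at most $m$ atoms such that
$\Delta(P_m)=O(\sqrt m\,q^{2m})$. Then the measure that puts mass $1/m$ at
$x/\sqrt{rsm}$, for each atom $x$ of $P_m$, converges weakly to the semicircle
law on $[-2,2]$.
\end{prop}

\begin{proof}
Define $\Pi_m$ as in the proof of Theorem~\ref{th:card}, and pass to a
subsequence with a symbol $\Psi$. By (\ref{eq:psi0}), $\Psi\neq0$. For
$|z|\geq4$ and $1\leq k\leq m$, we have
$$
\frac{h_{k-1}(\sqrt m\,z)}{h_k(\sqrt m\,z)}
=\frac1{\sqrt k}\sum_{h_k(t)=0}\frac1{\sqrt m\,z-t}\;,
$$
and this ratio has modulus at most $1/2$. It is classical that the zeros of
$h_k$, divided by $\sqrt k$, are asymptotically distributed according to the
semicircle law. Hence, when $m-k$ is fixed, the ratio converges uniformly to
the Stieltjes transform $\zeta(z)$ of that law. It follows that
$$
R_m(z)=\frac{\Pi_m(\sqrt m\,z)}{h_m(\sqrt m\,z)}\longrightarrow\Psi(\zeta(z))
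$$
uniformly for $|z|\geq4$, and the limit is not identically zero. Choose a
circle $|z|=\varrho>4$ on which the limit does not vanish. For each $k\geq0$,
the integral $(2\pi\rmi)^{-1}\oint z^kR_m'/R_m\,\rmd z$ over this circle is
bounded in $m$. It equals the sum of the $k$-th powers of the rescaled atoms
inside the circle, minus the same sum for the rescaled zeros of $h_m$. Taking
$k=0$ shows that $m-O(1)$ atoms lie inside the circle. The other values of $k$
show that their moments converge to those of the semicircle law.
\end{proof}

\section{Numerical Values}\label{sec:num}
Table~\ref{tab} evaluates the constants of (\ref{eq:par}) at $0$, $10$ and
$20$~dB. It compares the exact exponent $2\log(1/q)$ of $\Delta_m$ with the
exponent $2\log(1+1/s)$ in the upper bound of \cite{wv}. For large $s$, the
first behaves as $2\sqrt{2/s}$ and the second as $2/s$. The last column shows
that equal weights are costly: the gap then decays only slightly faster than
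$1/N$ at high signal-to-noise ratio.

\begin{table}[h]
\caption{Exponents of the capacity gap.}\label{tab}
\begin{tabular}{r|cccc}
$s$&$q$&$2\log(1/q)$&$2\log(1+1/s)$&$\alpha$\\\hline
1&0.268&2.634&1.386&1.521\\
10&0.642&0.887&0.191&1.065\\
100&0.868&0.283&0.020&1.007
\end{tabular}
\end{table}

\appendix
\section{Technical Results}

\begin{lem}\label{lem:transfer}
For every $R>1$, there exist $\delta>0$ and $C>0$ such that, for all large $n$,
all $|t|\leq(2+\delta)\sqrt n$ and all $j\geq0$,
$$
h_{n+j}(t)^2\leq CR^j\big(h_n(t)^2+h_{n-1}(t)^2\big)\;.
$$
\end{lem}

\begin{proof}
By (\ref{eq:rec}), the vector $(h_{k+1}(t),h_k(t))$ is obtained from
$(h_k(t),h_{k-1}(t))$ by the matrix $W_k$ below, which we compare with $W(z)$:
$$
W_k=\begin{pmatrix}t/\sqrt{k+1}&-\sqrt{k/(k+1)}\\1&0\end{pmatrix}\;,\qquad
W(z)=\begin{pmatrix}z&-1\\1&0\end{pmatrix}\;.
$$
For $z\in[-2,2]$, the entries of $W(z)^l$ are, up to sign, Chebyshev
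polynomials of the second kind at $z/2$. Hence $W(z)^l$ has norm at most
$2(l+1)$. Fix $l$ such that $2(l+1)+1\leq R^{l/2}$. For $k\geq n$, let $z$ be
the point of $[-2,2]$ closest to $t/\sqrt k$. The matrices
$W_k,\dots,W_{k+l-1}$ are all within $\delta+O(l/n)$ of $W(z)$. If $\delta$ is
small and $n$ is large, their product therefore has norm at most $R^{l/2}$.
Splitting the $j$ steps into blocks of length $l$ gives the result.
\end{proof}

\begin{lem}\label{lem:products}
\begin{enumerate}
\item[(i)] For all $k\geq0$,
  $h_{2k}(\sqrt2\,t)=b_k^{-1/2}\sum_{i=0}^ka_i\,h_{k-i}(t)^2$.
\item[(ii)] We have $h_i(t)h_j(t)=\sum_{k\geq0}U_{i,j,k}\,h_{i+j-2k}(\sqrt2\,t)$,
  where, as $m\to\infty$,
  $$
  U_{i,j,k}=\big(1+o(1)\big)(\pi m)^{-1/4}\,b_k
  $$
  uniformly for $|i-m|$, $|j-m|$ and $k$ at most $\log^2m$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply (\ref{eq:mehler}) with $u=\sqrt2\,t$, $v=0$ and $\theta^2=-z$, and recall
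that $h_{2k}(0)=(-1)^k\sqrt{b_k}$. Then apply it with $u=v=t$ and $\theta=z$.
This gives
$$
\sum_k\sqrt{b_k}\,h_{2k}(\sqrt2\,t)\,z^k
=\frac{\rme^{zt^2/(1+z)}}{\sqrt{1+z}}
=\sqrt{1-z}\,\sum_kh_k(t)^2z^k\;,
$$
which proves (i).

For (ii), use the generating function in (\ref{eq:rec}) and the identity
$$
\rme^{tx-x^2/2}\,\rme^{ty-y^2/2}
=\rme^{-(x-y)^2/4}\,\rme^{\sqrt2\,tz-z^2/2}\;,\qquad z=(x+y)/\sqrt2\;.
$$
Extract the coefficient of $x^iy^j$, by setting $x=\rme^{\rmi\vartheta}$ and
$y=\rme^{-\rmi\vartheta}$ in the homogeneous part of degree $i+j$. With
$\nu=i+j-2k$, we obtain
$$
U_{i,j,k}=\sqrt{\frac{i!\,j!\,2^\nu}{\nu!}}\;\frac1{\pi\,k!}
\int_{-\pi/2}^{\pi/2}\cos^\nu\vartheta\,\sin^{2k}\vartheta\,
\cos((i-j)\vartheta)\,\rmd\vartheta\;.
$$
In the stated range, Stirling's formula shows that the square root is
$(1+o(1))(\pi m)^{1/4}m^k$. Without its last factor, the integral is a Beta
integral, equal to $(1+o(1))\Gamma(k+\frac12)m^{-k-1/2}$. Since
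$|1-\cos((i-j)\vartheta)|\leq C(i-j)^2\sin^2\vartheta$, the last factor causes
a relative error $O((i-j)^2(k+1)/m)=o(1)$. We conclude with
$\Gamma(k+\frac12)=\sqrt\pi\,k!\,b_k$.
\end{proof}

\begin{lem}\label{lem:design}
Let $\delta>0$ and $L=(2+\delta)\sqrt n$. If $n$ is large, locally uniformly in
$r\in(0,1)$, and if $N\geq n^3\rme^{rL^2/2}$, then there exist points
$t_1,\dots,t_N\in[-L,L]$ such that a positive multiple of
$\sum_jw(t_j)\delta_{t_j}$ satisfies Assumption~\ref{ass:rule}.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the space of even polynomials $G$ of degree at most $2n$
with $\gamma(G)=0$, equipped with any Euclidean norm. Write
$\|G\|_1=\gamma(|G|)$. Since
$\hat G_k=\sqrt2\int G(t)h_k(\sqrt2\,t)\rme^{-t^2/2}\gamma(\rmd t)$, the bound
(\ref{eq:nik}) gives $|\hat G_k|\leq Cn^{1/4}\|G\|_1$. By the Cauchy--Schwarz
inequality and (\ref{eq:mehler}), for $0<\theta<1$,
$$
G(t)^2\rme^{-t^2}\leq Cn^{3/2}\|G\|_1^2\,
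\frac{\theta^{-2n}}{\sqrt{1-\theta^2}}
\exp\Big(-\frac{1-\theta}{1+\theta}\,t^2\Big)\;.
$$
We use this bound twice.

First take $\theta=1-1/n$. This gives $|G(t)|\rme^{-t^2/2}\leq Cn\|G\|_1$.
Moreover, $wG$ has at most $2n+1$ critical points. Hence both the maximum of
$|wG|$ and the total variation of $wG$ on $[0,L]$ are at most
\begin{equation}\label{eq:var}
Cn^2\rme^{rL^2/2}\|G\|_1\leq CN\|G\|_1/n\;.
\end{equation}
Next fix $\theta$ so close to $1$ that
$(2+\delta)^2(1-\theta)/(1+\theta)>2\log(1/\theta)$. This gives
$\int_{|t|>L}|G|\,\rmd\gamma\leq\rme^{-cn}\|G\|_1$. As $\gamma(G)=0$, the
integral of the positive part of $G$ over $[-L,L]$ is then at least
$\|G\|_1/3$. Since $\gamma$ has density $w$ with respect to the probability
measure $N(0,1/r)$, we deduce that $\max_{[0,L]}wG\geq\|G\|_1/3$.

For $G\in\mathcal V$, let $\mu_G$ be the probability measure on $[0,L]$ with
density proportional to $\exp(\beta wG)$. By compactness, we can fix $\beta$ so
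large that $\mu_G(wG)\geq\|G\|_1/4$ on the unit sphere of $\mathcal V$. Let
$N'=\lfloor N/2\rfloor$. Let $t_j(G)$, for $1\leq j\leq N'$, be the quantile of
$\mu_G$ of order $(j-\frac12)/N'$. It depends continuously on $G$. Define a
linear form on polynomials by
$$
\mathcal L_G(H)=\frac1N\Big(\sum_{j=1}^{N'}
\big[(wH)(t_j(G))+(wH)(-t_j(G))\big]+(N-2N')(wH)(0)\Big)\;.
$$
The average of $wG$ over the quantiles differs from $\mu_G(wG)$ by at most the
total variation of $wG$ divided by $N'$. Hence (\ref{eq:var}) shows that, on
the unit sphere and for large $n$,
$$
\mathcal L_G(G)\geq\Big(\frac14-\frac Cn\Big)\|G\|_1>0\;.
$$
By Brouwer's theorem, there is $G$ in the unit ball such that $\mathcal L_G$
vanishes on $\mathcal V$. It also vanishes on odd polynomials. Therefore
$\mathcal L_G(H)=\mathcal L_G(1)\gamma(H)$ for all $H$ of degree at most $2n$,
and $\mathcal L_G(1)>0$. The points $\pm t_j(G)$, together with $0$ if $N$ is
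odd, have the required property.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bd} L.~Barletta and A.~Dytso. Support size of
  $\varepsilon$-capacity-achieving inputs for the amplitude-constrained AWGN
  channel. arXiv:2604.14915, 2026.
\bibitem{brv} A.~Bondarenko, D.~Radchenko and M.~Viazovska. Optimal asymptotic
  bounds for spherical designs. \emph{Ann. of Math.}, 178, 2013.
\bibitem{fan} L.~Fan, J.~Zou, J.~Gao and J.~Wang. Support transitions and the
  high-amplitude counting law for the peak-constrained scalar Gaussian channel.
  arXiv:2612.08808, 2026.
\bibitem{kane} D.~M.~Kane. Small designs for path-connected spaces and
  path-connected homogeneous spaces. \emph{Trans. Amer. Math. Soc.}, 367, 2015.
\bibitem{kog} T.~Karvonen, C.~J.~Oates and M.~Girolami. Integration in
  reproducing kernel Hilbert spaces of Gaussian kernels. \emph{Math. Comp.},
  90, 2021.
\bibitem{ks} T.~Karvonen and S.~S\"arkk\"a. Gaussian kernel quadrature at
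  scaled Gauss--Hermite nodes. \emph{BIT}, 59, 2019.
\bibitem{mwy} Y.~Ma, Y.~Wu and P.~Yang. On the best approximation by finite
  Gaussian mixtures. arXiv:2404.08913, 2024.
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}.
\bibitem{ow} L.~H.~Ozarow and A.~D.~Wyner. On the capacity of the Gaussian
  channel with a finite number of input levels. \emph{IEEE Trans. Inform.
  Theory}, 36, 1990.
\bibitem{peh} F.~Peherstorfer. Linear combinations of orthogonal polynomials
  generating positive quadrature formulas. \emph{Math. Comp.}, 55, 1990.
\bibitem{pw} Y.~Polyanskiy and Y.~Wu. Peak-to-average power ratio of good codes
  for Gaussian channel. \emph{IEEE Trans. Inform. Theory}, 60, 2014.
\bibitem{rr} T.~Rebafka and F.~Roueff. Nonparametric estimation of the mixing
  density using polynomials. arXiv:1002.4516.
\bibitem{smith} J.~G.~Smith. The information capacity of amplitude- and
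  variance-constrained scalar Gaussian channels. \emph{Information and
  Control}, 18, 1971.
\bibitem{svt} F.-W.~Sun and H.~C.~A.~van Tilborg. Approaching capacity by
  equiprobable signaling on the Gaussian channel. \emph{IEEE Trans. Inform.
  Theory}, 39, 1993.
\bibitem{sz} G.~Szeg\H o. \emph{Orthogonal Polynomials}. American Mathematical
  Society, 4th edition, 1975.
\bibitem{ung} G.~Ungerboeck. Channel coding with multilevel/phase signals.
  \emph{IEEE Trans. Inform. Theory}, 28, 1982.
\bibitem{wv} Y.~Wu and S.~Verd\'u. The impact of constellation cardinality on
  Gaussian channel capacity. In \emph{Proc. 48th Allerton Conference}, pages
  620--628, 2010.
\end{thebibliography}

\end{document}
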